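# Aspherical manifolds for CAT(0) groups with Sierpiński boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ act geometrically on a CAT(0) space whose boundary is the $n$-dimensional Sierpiński compactum. We prove that the peripheral subgroups of $G$ are convex cocompact, and that the double of $G$ along them is a CAT(0) group with boundary $S^{n+1}$. If $G$ is torsion-free, the space is finite-dimensional and $n\ge4$, we deduce that $G$ is the fundamental group of a compact aspherical $(n+2)$-manifold with boundary. This answers a question of Lafont and Tshishiku for manifolds of dimension at least 6.

## 1. Introduction.

A *CAT(0) group* is a group $G$ acting geometrically (properly, cocompactly and by isometries) on a proper CAT(0) space $X$. The visual boundary $\partial X$ is then called a *boundary* of $G$. (Our reference for these notions is [BH].) Lafont and Tshishiku ask, in the last section of [LT], whether a CAT(0) group with an $n$-dimensional Sierpiński compactum as a boundary is the fundamental group of an aspherical $(n+2)$-manifold with boundary. We show that the answer is positive in high dimensions.

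**1.1 Definition.** Let $n\ge1$. Let $U_1,U_2,\dots$ be images of an open hemisphere under homeomorphisms of $S^{n+1}$. Suppose that their closures are pairwise disjoint, their union is dense, and they form a *null* family, i.e. their diameters tend to $0$. Any space homeomorphic to $\Pi=S^{n+1}\setminus\bigcup U_i$ is an *$n$-dimensional Sierpiński compactum*. The sets $U_i$ are the *holes*, and their frontiers are the *peripheral spheres* of $\Pi$.

Homeomorphisms of $\Pi$ permute the peripheral spheres (Lemma 2.2), so the following makes sense.

**1.2 Definition** (the double). Let $G$ act on $\Pi$. The *peripheral subgroups* of $G$ are the stabilizers $H_S$ of the peripheral spheres $S$. If there are finitely many orbits of these spheres, represented by $S_1,\dots,S_k$, put $H_i=H_{S_i}$. The *double* $DG$ is the fundamental group of the graph of groups with two vertices, both labelled $G$, joined by $k$ edges labelled $H_1,\dots,H_k$. All edge maps are the inclusions.

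**1.3 Theorem.** *Let $n\ge4$, and let a torsion-free group $G$ act geometrically on a finite-dimensional CAT(0) space whose boundary is an $n$-dimensional Sierpiński compactum. Then $G$ is the fundamental group of a compact aspherical topological $(n+2)$-manifold $M$ with nonempty boundary. The components of $\partial M$ are aspherical and $\pi_1$-injective, and their fundamental groups represent the conjugacy classes of peripheral subgroups.*

Two obstacles to such a theorem are pointed out in [LT]: it is not clear that the peripheral subgroups are CAT(0), nor that the double is. The next result removes both. It allows torsion and needs no restriction on dimension.

**1.4 Theorem.** *Let $n\ge1$, and let $G$ act geometrically on a CAT(0) space $X$ whose boundary is an $n$-dimensional Sierpiński compactum. Then:*

1. *there are finitely many $G$-orbits of peripheral spheres;*
2. *each $H_S$ acts geometrically on a closed convex set $C_S\subset X$ with $\partial C_S=S$, and $H_S\cap H_{S'}$ is finite for $S\ne S'$;*
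3. *$DG$ acts geometrically on a CAT(0) space $\widehat X$ with $\partial\widehat X\cong S^{n+1}$, which is finite-dimensional if $X$ is.*

For hyperbolic groups, the counterpart of Theorem 1.4 (with quasiconvexity in place of convexity) was proved by Kapovich and Kleiner [KK] for $n=1$. Using their methods and the work of Bartels, Lück and Weinberger [BLW], Lafont and Tshishiku obtained the conclusion of Theorem 1.3 for torsion-free hyperbolic groups and $n\ge5$. These arguments rely on the convergence action on the Gromov boundary, which is not available here. Non-hyperbolic groups satisfying our hypotheses exist in all dimensions; fundamental groups of cusped real hyperbolic manifolds are examples [Ru].

**1.5 Remark.** We do not decide the question of [LT] for $n\le3$; see Remark 5.2 for a stable version. Torsion-freeness is necessary in Theorem 1.3. Finite dimensionality is used only in Section 5, where we need it to quote the Farrell–Jones conjecture from [BL].

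Here is the plan. In Section 2 we use the topology of $\partial X$ to show that an orbit of a peripheral subgroup subtends a small angle at all points far from it. In Section 3 we enclose such an orbit in a convex set, obtained as a superlevel set of a Poincaré series. In Section 4 we construct $\widehat X$ and identify its boundary. Section 5 contains the surgery argument.

## 2. Peripheral spheres as seen from points of $X$.

In Sections 2–4 the group $G$ and the space $X$ are as in Theorem 1.4, and $\Pi=\partial X$. We fix a point $o\in X$ and a compact set $K\subset X$ with $GK=X$. We write $\rho_{x,\xi}$ for the unit speed ray from $x$ to $\xi\in\Pi$, and $\angle_x$ for the Alexandrov angle at $x$. Balls $B(x,r)$ and neighbourhoods $N_r(A)$ are closed. For a closed convex set $C$, the symbol $\partial C$ always means the visual boundary.

The aim of this section is the following.

**2.1 Proposition.** *There are finitely many $G$-orbits of peripheral spheres. Moreover, let $S$ be a peripheral sphere, and let $A\subset X$ be a closed set at finite Hausdorff distance from $H_So$. Then there is $R>0$ such that:*

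(a) *for all $x\in X$ and $a\in A$, some ray from $x$ to a point of $S$ meets $B(a,R)$;*

(b) *if $d(x,A)\ge R$, then $\angle_x(a,b)\le\pi/3$ for all $a,b\in A\cup S$;*

(c) *if $p$ is a point of $A$ nearest to $x$, then every geodesic from $x$ to a point of $A$ meets $B(p,2R)$.*

We begin with a classical fact.

**2.2 Lemma.** *An embedded $n$-sphere $S\subset\Pi$ is peripheral if and only if $\Pi\setminus S$ is connected.*

**Proof:** By the Jordan–Brouwer theorem, $S^{n+1}\setminus S$ has two components, each with frontier $S$. If one of them misses $\Pi$, then it is a hole. So a non-peripheral sphere separates $\Pi$.

Let $S$ be the frontier of a hole $U$, and suppose that $\Pi\setminus S$ is partitioned into two nonempty relatively closed sets. Each other peripheral sphere lies in one of them; add its hole to that set. Since the holes form a null family, we get a partition of the connected set $S^{n+1}\setminus\overline U$ into two nonempty relatively closed sets. This is a contradiction. ∎

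We measure the apparent size of $S$ at $x$ by
$$w(x,S)=\max\{d(\rho_{x,\xi}(1),\rho_{x,\eta}(1)):\xi,\eta\in S\}.$$
Clearly $w(gx,gS)=w(x,S)$ for $g\in G$.

**2.3 Lemma.** *Let $\varepsilon>0$. Only finitely many peripheral spheres $S$ satisfy $w(x,S)\ge\varepsilon$ for some $x\in K$. For each $S$, the set $\{x\in X:w(x,S)\ge\varepsilon\}$ lies in a bounded neighbourhood of $H_So$.*

**Proof:** The map $(x,\xi)\mapsto\rho_{x,\xi}(1)$ is uniformly continuous on $K\times\Pi$, and the peripheral spheres form a null family. This gives the first assertion.

Among these finitely many spheres, let $g_1^{-1}S,\dots,g_l^{-1}S$ be those in the orbit of $S$. If $w(x,S)\ge\varepsilon$ and $x\in gK$, then $g^{-1}S=g_i^{-1}S$ for some $i$. Hence $g\in H_Sg_i$, and $x\in H_S(g_1K\cup\dots\cup g_lK)$. ∎

**2.4 Lemma.** *For each peripheral sphere $S$ there is $r$ such that, for every $x\in X$, some ray from $x$ to a point of $S$ meets $B(o,r)$.*

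**Proof:** Let $U$ be the hole bounded by $S$. Then $S^{n+1}\setminus U$ is a ball with boundary sphere $S$. Radial projection from a point of another hole gives a retraction $\varphi:\Pi\to S$. As $S$ is an ANR, $\varphi$ extends over a neighbourhood of $\Pi$ in $X\cup\Pi$. This neighbourhood contains the complement of some ball $B(o,r)$.

If all rays from $x$ to $S$ missed that ball, then $(\xi,t)\mapsto\varphi(\rho_{x,\xi}(t))$, $t\in[0,\infty]$, would be a homotopy from a constant map to the identity of $S$. ∎

**Proof of Proposition 2.1:** Take $S$ and $r$ as in Lemma 2.4. Pick $\xi\in S$ and put $x=\rho_{o,\xi}(r+1)$. Some ray $\rho_{x,\eta}$ with $\eta\in S$ meets $B(o,r)$, which forces $\angle_x(o,\eta)<\pi/2$. Since $\angle_x(o,\xi)=\pi$, we get $\angle_x(\xi,\eta)>\pi/2$, and so $w(x,S)\ge\sqrt2$. Translating $x$ into $K$, we see that every orbit contains one of the finitely many spheres given by Lemma 2.3 for $\varepsilon=\sqrt2$. Thus there are finitely many orbits.

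(a) Lemma 2.4 remains true, with the same $r$, if $o$ is replaced by any point of $H_So$. So (a) holds with some constant $R_0\ge1$, and with any larger one.

(b) By Lemma 2.3 there is $R\ge8R_0$ such that $w(x,S)<1/2$ whenever $d(x,A)\ge R$. Fix such an $x$. Let $a\in A$ and $t=d(x,a)$. By (a), some ray $\rho$ from $x$ to $S$ satisfies $d(\rho(t),a)\le2R_0$. By convexity of the metric, the point of $[x,a]$ at distance $1$ from $x$ is within $2R_0/t\le1/4$ of $\rho(1)$. Hence the geodesics from $x$ to any two points of $A\cup S$ are at distance at most $1$ at time $1$. Their angle is therefore at most $\pi/3$.

(c) Let $a\in A$. If $d(x,A)\le R$, then $x\in B(p,2R)$. Otherwise choose $z\in[x,a]$ with $d(z,A)=R$, and put $u=d(x,z)$ and $v=d(z,p)$. By (b), $\angle_z(x,p)\ge\pi-\angle_z(a,p)\ge2\pi/3$. The CAT(0) law of cosines gives
$$d(x,p)^2\ge u^2+v^2+uv\ge(u+v/2)^2 .$$
On the other hand $d(x,p)=d(x,A)\le u+R$. So $v\le2R$. ∎

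## 3. Convex cores of peripheral subgroups.

Property (c) is a form of strong contraction; see [Cas] for its relation to the Morse property. In a finite-dimensional CAT(0) cube complex, a Morse subset is at finite Hausdorff distance from its convex hull [Ge]. We need a statement of this kind for general CAT(0) spaces.

**3.1 Proposition.** *Let $Y$ be a nonempty subset of a proper CAT(0) space $X$. Suppose that there are positive constants $\alpha,\beta,D$ such that:*

1. *$Y\cap B(p,t)$ has at most $\beta e^{\alpha t}$ points, for all $p\in Y$ and $t\ge0$;*
2. *$d(x,y)\ge d(x,p)+d(p,y)-D$ whenever $x\in X$, $y\in Y$, and $p$ is a point of $Y$ nearest to $x$.*

*Then for each $R$ there is a closed convex set $C\supset N_R(Y)$ which lies in a bounded neighbourhood of $Y$ and is invariant under all isometries preserving $Y$.*

**Proof:** Put $s=\alpha+1$, and define
$$f(x)=d(x,Y),\qquad P(x)=\sum_{y\in Y}e^{-s\,d(x,y)} .$$
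The series converges by (1), and $\log P$ is $s$-Lipschitz. For fixed $x$, let $\mathbb E$ denote the average over $y\in Y$ with the weights $e^{-s\,d(x,y)}/P(x)$. Let $p\in Y$ be nearest to $x$. By (2),
$$e^{-s\,d(x,y)}\le e^{sD}e^{-sf(x)}e^{-s\,d(p,y)} .$$
By (1), the sum $\sum_y(1+d(p,y)^2)e^{-s\,d(p,y)}$ is bounded independently of $p$. So there is $L\ge1$, independent of $x$, such that
$$e^{-sf(x)}\le P(x)\le Le^{-sf(x)},\qquad \mathbb E\,[d(p,y)^2]\le L. \tag{$*$}$$

**Claim.** *There is $R_1$ with the following property. If $\gamma:(-\varepsilon,\varepsilon)\to X$ is a unit speed geodesic and $P\circ\gamma$ has a local minimum at $0$, then $f(\gamma(0))\le R_1$.*

To prove the claim, put $x=\gamma(0)$, $f=f(x)$ and $d_y=d(x,y)$. We may assume $f\ge2$. Let $\theta_y$ be the angle at $x$ between $[x,y]$ and the positive half of $\gamma$. The angle with the negative half is at least $\pi-\theta_y$. Hence, for both signs of $t$, the law of cosines gives
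$$d(\gamma(t),y)\ge\ell_y(t):=\big(d_y^2+t^2-2d_yt\cos\theta_y\big)^{1/2}.$$
Thus $Q(t)=\sum_ye^{-s\ell_y(t)}$ satisfies $Q\ge P\circ\gamma$, with equality at $0$. So $Q$ also has a local minimum at $0$.

For $|t|\le1$ we have $\ell_y\ge d_y-1\ge1$, $|\ell_y'|\le1$ and $0\le\ell_y''\le1$. We may therefore differentiate $Q$ twice term by term. Since $\ell_y'(0)=-\cos\theta_y$ and $\ell_y''(0)=\sin^2\theta_y/d_y$, the conditions $Q'(0)=0$ and $Q''(0)\ge0$ read
$$\mathbb E\,[\cos\theta_y]=0,\qquad s\,\mathbb E\,[\cos^2\theta_y]\ge\mathbb E\,[\sin^2\theta_y/d_y]. \tag{$**$}$$

Let $\psi_y$ be the comparison angle at $x$ of the triangle $x,p,y$. As $d_y\ge d_p=f$, we have $d(p,y)\ge2f\sin(\psi_y/2)\ge f\psi_y/2$. Hence
$$|\theta_y-\theta_p|\le\angle_x(p,y)\le\psi_y\le2d(p,y)/f .$$
By the first part of $(**)$, the mean of $\cos\theta_y$ is zero. Using $(*)$, we get
$$\mathbb E\,[\cos^2\theta_y]\le\mathbb E\,[(\cos\theta_y-\cos\theta_p)^2]\le4L/f^2 .$$
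Also $\mathbb E\,[d_y]\le f+L$, so $\mathbb E\,[1/d_y]\ge1/(f+L)$ by Jensen's inequality. The second part of $(**)$ now yields
$$\frac1{f+L}\le\mathbb E\Big[\frac{\sin^2\theta_y}{d_y}\Big]+\mathbb E\Big[\frac{\cos^2\theta_y}{d_y}\Big]\le\frac{4(s+1)L}{f^2}.$$
This bounds $f$ in terms of $s$ and $L$, and proves the claim.

We may take $R_1\ge R$. Put $C=\{x:P(x)\ge e^{-sR_1}\}$. This set is closed and has the required invariance. By $(*)$, it contains $N_{R_1}(Y)$ and lies in a bounded neighbourhood of $Y$. Suppose that a geodesic with endpoints in $C$ leaves $C$. Then the minimum of $P$ on it is attained at an interior point outside $C$. There $f>R_1$, contrary to the claim. So $C$ is convex. ∎

**Proof of Theorem 1.4(1) and (2):** Assertion (1) is part of Proposition 2.1.

Let $Y=H_So$, and let $R$ be given by Proposition 2.1 for $A=Y$. Condition (1) of Proposition 3.1 holds since $Y\subset Go$ and the action of $G$ is geometric. Condition (2) holds with $D=4R$, by Proposition 2.1(c). We obtain a closed convex set $C_S\supset N_R(Y)$ on which $H_S$ acts geometrically.

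Let $\xi\in S$. At each point $x\ne o$ of $\rho_{o,\xi}$ we have $\angle_x(o,\xi)=\pi$, so $d(x,Y)<R$ by Proposition 2.1(b). Hence $\xi\in\partial C_S$.

Conversely, let $\xi\in\partial C_S$. Apply Proposition 2.1(a) to $A=C_S$. For each $t$ we get $\xi_t\in S$ such that $\rho_{o,\xi_t}$ passes within a fixed distance of $\rho_{o,\xi}(t)$. Then $\xi_t\to\xi$ as $t\to\infty$, so $\xi\in S$.

Finally, let $S\ne S'$ and $r\ge0$. The closed convex set $C_S\cap N_r(C_{S'})$ contains no ray, because the endpoint would lie in $S\cap S'=\emptyset$. Therefore
$$C_S\cap N_r(C_{S'})\ \text{ is compact.} \tag{$\dagger$}$$
For large $r$ this set is nonempty, and it is invariant under $H_S\cap H_{S'}$. So this group is finite. ∎

## 4. The double and its boundary.

In this section we prove Theorem 1.4(3). Choose the sets $C_S$ for orbit representatives and translate them, so that $C_{gS}=gC_S$. There are finitely many orbits, and each $H_S$ acts cocompactly on $C_S$. Since the action of $G$ is proper, the family $\{C_S\}$ is locally finite.

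*Geodesics between two cores.*

**4.1 Lemma.** *There is $E$ with the following property. Let $S$ be a peripheral sphere, and let $A$ be either $\{o\}$ or a set $C_{S'}$ with $S'\ne S$. Then there is $q\in C_S$ such that every geodesic from a point of $A$ to a point of $C_S$ meets $B(q,E)$.*

**Proof:** One constant $R$ serves in Proposition 2.1(c) for all the sets $C_S$. This settles the case $A=\{o\}$.

By local finiteness, there are finitely many $G$-orbits of pairs $S\ne S'$ with $d(C_S,C_{S'})\le4R$. So, by $(\dagger)$, the diameters of all the sets $C_S\cap N_{4R}(C_{S'})$ are bounded by a constant $E_0\ge4R$.

Write $C=C_S$ and $C'=C_{S'}$. By $(\dagger)$, there are $q\in C$ and $q'\in C'$ realizing $d(C,C')$. Let $x\in C'$, and let $p$ be its projection to $C$. Every geodesic from $x$ to $C$ meets $B(p,2R)$. It is thus enough to show $d(p,q)\le E_0$, and to put $E=E_0+2R$.

Apply Proposition 2.1(c) to the geodesic $[q,x]$, once for $C'$ and once for $C$. It contains a point $u\in B(q',2R)$ and a point $v\in B(p,2R)$.

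Suppose that $v\in[q,u]$. Then $v$ is within $2R$ of $[q,q']$, so $p$ is within $4R$ of $[q,q']$. The projection to $C$ is 1-Lipschitz, fixes $p$, and sends $[q,q']$ to $q$. Hence $d(p,q)\le4R$.

Suppose that $v\in[u,x]$. Then $d(v,C')\le2R$ by convexity, so $d(q,C')\le d(p,C')\le4R$. Both $p$ and $q$ lie in $C\cap N_{4R}(C')$, and $d(p,q)\le E_0$. ∎

*The space $\widehat X$.*

Form $X^+$ from $X$ by attaching $C_S\times[0,1]$ along $C_S\times\{0\}$, for each $S$. Let $F$ be the free product of groups $\langle r_S\rangle$ of order 2, one for each peripheral sphere. Put
$$\widehat X=(F\times X^+)/\sim,\qquad (u,x)\sim(ur_S,x)\ \text{ for }x\in C_S\times\{1\}.$$
We call the copies of $X^+$ *chambers*, and the copies of the sets $C_S\times\{1\}$ *walls*. They are the vertices and the edges of a tree $T$. The boundary of a chamber is a copy of $\Pi$, whose peripheral spheres are the boundaries of its walls.

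All gluings are along closed convex sets. So $\widehat X$ is CAT(0), and the union of the chambers in any subtree of $T$ is convex [BH, Chapter II.11]. The walls of a chamber form a locally finite family, and are at distance at least 2 from each other. Hence a ball meets only finitely many chambers and walls, and $\widehat X$ is proper. Its dimension is at most $\dim X+1$.

The group $G$ permutes the generators $r_S$, and $F\rtimes G$ acts on $\widehat X$. The action is transitive on chambers, with stabilizer $G$, so it is geometric. Consider the homomorphism $F\rtimes G\to\mathbb Z/2$ which kills $G$ and none of the $r_S$. Its kernel acts on $T$ without inversions, and the quotient graph of groups is that of Definition 1.2. Thus $DG$ acts geometrically on $\widehat X$.

*The boundary of $\widehat X$.*

**4.2 Proposition.** *The space $Z=\partial\widehat X$ is homeomorphic to $S^{n+1}$.*

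As in [KK], $Z$ is assembled from copies of $\Pi$ along a tree. We recognize it through an inverse sequence of near-homeomorphisms, a method used for CAT(0) boundaries in [DJ].

**Proof:** Regard $o$ as a point of the base chamber. Each wall $V$ divides $\widehat X$ into two closed convex sides meeting in $V$. Let $\Omega_V$ be the side not containing $o$. We use the following fact: if closed convex sets $A,B$ intersect, then $\partial A\cap\partial B=\partial(A\cap B)$.

**Claim 1.** *Distinct walls $V,V'$ have disjoint boundaries.*

Let $V''$ be the second edge of the reduced path in $T$ which begins with $V$ and ends with $V'$. Then $V$ and $V'$ lie on opposite closed sides of $V''$. So $\partial V\cap\partial V'\subset\partial V\cap\partial V''$. The last set is empty, since $V$ and $V''$ are distinct walls of one chamber.

**Claim 2.** *The family of all the sets $\partial\Omega_V$ is null in $Z$.*

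We show that all rays from $o$ to $\partial\Omega_V$ pass through a set of uniformly bounded size; nullity is obtained in this way for cubical half-spaces in [Sw, Proposition 6.4].

Identify with $X^+$ the chamber adjacent to $V$ on the side of $o$, so that $V=C_S\times\{1\}$. If it is the base chamber, put $A=\{o\}$. Otherwise put $A=C_{S'}$, where $C_{S'}\times\{1\}$ is its wall facing $o$. Every geodesic from $o$ to a point of $\Omega_V$ contains a geodesic of $X$ from $A$ to $C_S$. By Lemma 4.1 it meets $B(q_V,E)$, where $q_V$ depends only on $V$ and $d(q_V,V)=1$. Passing to limits, every ray from $o$ to $\partial\Omega_V$ meets this ball.

Put $t_V=d(o,q_V)$. Two such rays are within $4E$ of each other at time $t_V$, and so within $4Et/t_V$ at any time $t\le t_V$. By local finiteness of the walls, $t_V$ is below any given bound for only finitely many $V$. The claim follows.

Enumerate the chambers, starting with the base one, so that the union $X_j$ of the first $j$ of them is connected for each $j$. Call a wall *free for $X_j$* if exactly one of its two chambers lies in $X_j$.

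**Claim 3.** *$\partial X_j$ is an $n$-dimensional Sierpiński compactum whose peripheral spheres are the boundaries of the free walls.*

We use induction on $j$. The space $\partial X_{j+1}$ is the union of $\partial X_j$ and a copy of $\Pi$, which meet in a sphere peripheral in both. For each of the two compacta, the complement in $S^{n+1}$ of the hole bounded by this sphere is a ball. The two balls glue to an $(n+1)$-sphere containing $\partial X_{j+1}$. The remaining holes form a null family with disjoint closures and dense union. Their frontiers are bicollared, so they are standard by the generalized Schoenflies theorem [Br1]. This proves the claim.

Fix $j$, and let $V$ range over the walls free for $X_j$. A ray from $o$ which leaves $X_j$ never returns to it, and so eventually stays in some $\Omega_V$. Thus
$$Z=\partial X_j\cup\bigcup_V\partial\Omega_V,\qquad \partial X_j\cap\partial\Omega_V=\partial V .$$
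For distinct free walls we have $\partial\Omega_V\cap\partial\Omega_{V'}\subset\partial V\cap\partial V'$, which is empty by Claim 1.

Let $Z_j$ be obtained from $Z$ by collapsing each of these sets $\partial\Omega_V$ to a point. By Claim 2 it is a compact metrizable space. It is also the quotient of $\partial X_j$ in which each peripheral sphere is collapsed. By Claim 3, it is then the quotient of $S^{n+1}$ by a null family of disjoint standard balls. Such a decomposition is shrinkable, by Bean's theorem on null sequences of starlike-equivalent sets [Dav, Section 8]. So $Z_j\cong S^{n+1}$.

The natural map $Z_{j+1}\to Z_j$ has just one nondegenerate point preimage, namely the image of $\partial\Omega_V$ for the wall $V$ along which the new chamber is attached. The complement of this set in $Z_{j+1}$ is homeomorphic to $\mathbb R^{n+1}$. So the set is cellular, and the map is a uniform limit of homeomorphisms ([Br1], [Dav]). By Brown's theorem [Br2, Theorem 4], an inverse limit of copies of a compact metric space under such maps is homeomorphic to that space. Hence $\varprojlim Z_j\cong S^{n+1}$.

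The map $Z\to\varprojlim Z_j$ is surjective by compactness. Each wall is free for only finitely many $X_j$. So two distinct points with the same image would lie together in infinitely many of the sets $\partial\Omega_V$, contrary to Claim 2. The map is therefore a homeomorphism. ∎

This completes the proof of Theorem 1.4.

## 5. Proof of Theorem 1.3.

We use four known results. Manifolds are topological, and homology and $L$-groups are twisted by the orientation character. In (A) and (B), $\Gamma$ is a torsion-free group acting geometrically on a finite-dimensional CAT(0) space $X'$.

**(A)** ([LT, Theorem 9], following [BLW].) If $\partial X'\cong S^{m-1}$ and $m\ge6$, then $\Gamma$ is the fundamental group of a closed aspherical $m$-manifold.

**(B)** ([BL].) The groups $\mathrm{Wh}(\Gamma)$, $\widetilde K_0(\mathbb Z\Gamma)$ and $K_i(\mathbb Z\Gamma)$, $i<0$, vanish. The assembly map $H_j(B\Gamma;\mathbf L)\to L_j(\mathbb Z\Gamma)$ is bijective for all $j$. Here $\mathbf L$ is the periodic quadratic $L$-spectrum of $\mathbb Z$.

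**(C)** ([Cap, Theorem 1].) Let $Y$ be a finite Poincaré complex of dimension $m\ge6$ with $\mathrm{Wh}(\pi_1Y)=0$. Let $Y_0$ be a connected two-sided Poincaré subcomplex of codimension one. Suppose that $\pi_1Y_0$ injects in $\pi_1Y$ and is *square-root closed*, i.e. $g^2\in\pi_1Y_0$ implies $g\in\pi_1Y_0$. Then any homotopy equivalence from a closed $m$-manifold to $Y$ splits along $Y_0$. In particular, if one exists, then $Y_0$ is homotopy equivalent to a closed $(m-1)$-manifold.

**(D)** ([Ra1], [Ra2].) Let $(B,N)$ be a finite Poincaré pair of dimension $m\ge6$, where $N$ is a closed manifold and $\mathrm{Wh}(\pi_1B)=0$. It is homotopy equivalent rel $N$ to a compact manifold with boundary $N$ if and only if its total surgery obstruction in $\mathbb S_m(B)$ vanishes. With $\mathbf L\langle1\rangle$ the 1-connective cover of $\mathbf L$, there is an exact sequence
$$H_m(B;\mathbf L\langle1\rangle)\to L_m(\mathbb Z\pi_1B)\to\mathbb S_m(B)\to H_{m-1}(B;\mathbf L\langle1\rangle)\to L_{m-1}(\mathbb Z\pi_1B).$$

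**5.1 Remark.** The proof of (A) uses the existence theorem for homology manifolds of Bryant, Ferry, Mio and Weinberger. According to the erratum [BFMW], that theorem needs a topological reduction of the Spivak fibration. In the situation of (A) such a reduction exists. By [Kl], the Spivak fibration of $B\Gamma$ is the Borel construction on the dualizing spectrum of $\Gamma$. This spectrum is the Spanier–Whitehead dual of the one-point compactification of $X'$. Since $X'\cup\partial X'$ is contractible, that compactification is equivalent to the suspension of $\partial X'$, compatibly with the action. So the Spivak fibration is stably inverse to the spherical fibration of the flat topological $\mathbb R^m$-bundle whose fibre is the open cone on $\partial X'$.

Now let $G$ be as in Theorem 1.3, and put $m=n+2\ge6$.

*The Poincaré pair.*

By Theorem 1.4, the groups $G$, $H_i$ and $DG$ act geometrically on finite-dimensional CAT(0) spaces. They are torsion-free, so they have finite classifying spaces [BH, III.Γ.1.1]. The groups $H_i$ have boundary $S^{m-2}$, and $DG$ has boundary $S^{m-1}$. By [Be], they are Poincaré duality groups of dimensions $m-1$ and $m$ respectively.

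When a $PD^m$ group splits over $PD^{m-1}$ subgroups, each vertex group forms a $PD^m$ pair with its edge groups [DD, Section V.8]. So $(G;H_1,\dots,H_k)$ is a $PD^m$ pair. Let $B$ be a finite $K(G,1)$ containing disjoint subcomplexes $B_i=K(H_i,1)$ which realize the inclusions. Then $(B,\bigsqcup B_i)$ is a finite Poincaré pair of dimension $m$, and $G$ has cohomological dimension $m-1$ [BE, Section 6].

*The boundary components are manifolds.*

Let $Y$ be the double of $B$ along $\bigsqcup B_i$. It is a $K(DG,1)$, and each $B_i$ is a two-sided $\pi_1$-injective Poincaré subcomplex of codimension one. By (A), $Y$ is homotopy equivalent to a closed $m$-manifold. By (B), $\mathrm{Wh}(DG)=0$.

We check that $H_i$ is square-root closed in $DG$. It is the stabilizer of an edge $e$ of $T$. By Theorem 1.4(2), the stabilizers of distinct adjacent edges have finite, hence trivial, intersection. So a nontrivial element fixes at most one edge. If $g\ne1$ and $g^2\in H_i$, then $g^2\ne1$ fixes both $e$ and $ge$. Thus $ge=e$, and $g\in H_i$.

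By (C), each $B_i$ is homotopy equivalent to a closed $(m-1)$-manifold $N_i$. After attaching mapping cylinders, we may assume that $B_i=N_i$.

*The obstruction group vanishes.*

This step follows [LT]. The cofibre $\mathbf Q$ of $\mathbf L\langle1\rangle\to\mathbf L$ has no homotopy in positive degrees. Since $G$ has cohomological dimension $m-1$, the Atiyah–Hirzebruch spectral sequence gives $H_m(B;\mathbf Q)=0$. So the map $H_j(B;\mathbf L\langle1\rangle)\to H_j(B;\mathbf L)$ is surjective for $j=m$ and injective for $j=m-1$.

By (B), the first map of the sequence in (D) is therefore surjective, and the last is injective. Hence $\mathbb S_m(B)=0$. By (D), there is a compact $m$-manifold $M$ with $(M,\partial M)\simeq(B,\bigsqcup N_i)$. It has all the properties asserted in Theorem 1.3. ∎

**5.2 Remark.** Suppose that the hypotheses of Theorem 1.3 hold with $1\le n\le3$, and put $l=4-n$. The group $DG\times\mathbb Z^l$ acts geometrically on $\widehat X\times\mathbb R^l$, whose boundary is $S^5$. The subgroups $H_i\times\mathbb Z^l$ are square-root closed in it. So the argument above shows that $G\times\mathbb Z^l$ is the fundamental group of a compact aspherical 6-manifold with boundary.

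## References

[BL] A. Bartels, W. Lück, *The Borel Conjecture for hyperbolic and CAT(0)-groups*, Ann. of Math. 175 (2012), 631–689.

[BLW] A. Bartels, W. Lück, S. Weinberger, *On hyperbolic groups with spheres as boundary*, J. Diff. Geom. 86 (2010), 1–16.

[Be] M. Bestvina, *Local homology properties of boundaries of groups*, Michigan Math. J. 43 (1996), 123–139.

[BE] R. Bieri, B. Eckmann, *Relative homology and Poincaré duality for group pairs*, J. Pure Appl. Algebra 13 (1978), 277–319.

[BH] M. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer, 1999.

[Br1] M. Brown, *A proof of the generalized Schoenflies theorem*, Bull. Amer. Math. Soc. 66 (1960), 74–76.

[Br2] M. Brown, *Some applications of an approximation theorem for inverse limits*, Proc. Amer. Math. Soc. 11 (1960), 478–483.

[BFMW] J. Bryant, S. Ferry, W. Mio, S. Weinberger, *Erratum: Topology of homology manifolds*, Ann. of Math. 200 (2024), no. 2.

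[Cap] S. Cappell, *A splitting theorem for manifolds*, Invent. Math. 33 (1976), 69–170.

[Cas] C. Cashen, *Morse subsets of CAT(0) spaces are strongly contracting*, Geom. Dedicata 204 (2020), 311–314.

[Dav] R. Daverman, Decompositions of Manifolds, Academic Press, 1986.

[DJ] M. Davis, T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Diff. Geom. 34 (1991), 347–388.

[DD] W. Dicks, M. Dunwoody, Groups Acting on Graphs, Cambridge University Press, 1989.

[Ge] A. Genevois, *Hyperbolicities in CAT(0) cube complexes*, Enseign. Math. 65 (2019), 33–100.

[KK] M. Kapovich, B. Kleiner, *Hyperbolic groups with low-dimensional boundary*, Ann. Sci. École Norm. Sup. 33 (2000), 647–669.

[Kl] J. Klein, *The dualizing spectrum of a topological group*, Math. Ann. 319 (2001), 421–456.

[LT] J.-F. Lafont, B. Tshishiku, *Hyperbolic groups with boundary an $n$-dimensional Sierpinski space*, J. Topol. Anal. 11 (2019), 233–247. Numbering as in arXiv:1505.03817.

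[Ra1] A. Ranicki, *The total surgery obstruction*, Lecture Notes in Math. 763, Springer, 1979, 275–316.

[Ra2] A. Ranicki, Algebraic $L$-theory and Topological Manifolds, Cambridge University Press, 1992.

[Ru] K. Ruane, *CAT(0) boundaries of truncated hyperbolic space*, Topology Proc. 29 (2005), 317–331.

[Sw] J. Świątkowski, *Right-angled Coxeter groups with $n$-dimensional Sierpiński compacta as boundaries*, arXiv:1603.02152.
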